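# The Fluid Limit of an Uncontrolled Loss Network via an Averaging Principle: Uniqueness for Two-Link Routes and Failure for Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a loss network with fixed routes and no admission control as its arrival rates and capacities grow in proportion. The free circuits on a saturated link change much faster than the scaled numbers of calls, so the fluid limit involves an averaging principle (AP). Hunt and Kurtz conjectured that the averaging determines the limit uniquely. We show that the answer depends on the lengths of the routes. If every route has at most two links and every link carries some direct traffic, then a unique deterministic limit exists, for any number of links. If routes may have three links, then the conjecture is false, already in a network with four links. We also construct a six-link network, started empty, for which every fluid limit is random throughout an open set of parameters. The proofs use Lyapunov functions whose drift can be signed without knowing the steady state of the fast process.

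## 1. Introduction

We study the transient behavior of a large *loss network*. A call requests one circuit on each link of a fixed route. It is accepted if all these circuits are available, and is lost otherwise. We ask whether this model obeys a *functional weak law of large numbers* (FWLLN) when the arrival rates and capacities are large.

The steady state is well understood. It has product form, and Kelly [8, 9] identified its limit through a convex program. The dynamics are harder because of a separation of time scales. Hunt and Kurtz [7] proved that every subsequential fluid limit satisfies an equation involving an *averaging principle* (AP): acceptance probabilities are computed from a stationary distribution of a *fast-time-scale process* (FTSP), which counts free circuits. The FTSP may have several stationary distributions. Hunt and Kurtz conjectured that, for uncontrolled networks with fixed routing, natural consistency conditions remove this ambiguity.

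Uniqueness is known for one link [7] and for classes of two-link networks [1, 4, 14]. Zachary and Ziedins [16] gave a Lyapunov criterion that identifies the limit in further applications; see [17] for a survey. Zachary [15] proved that all fluid paths of an uncontrolled network approach Kelly's fixed point, without showing that there is only one path. In the other direction, Hunt [6] found non-unique limits in networks operating under special control and routing rules. To our knowledge, the uncontrolled case has remained open.

We prove that the FWLLN holds whenever the offered calls on each link use, on average, fewer than two links. We then disprove the conjecture with routes of at most three links. Finally, we show that the failure does not depend on a coincidence among the parameters or on a contrived initial state.

Our approach comes from the analysis of an overloaded X model by Perry and Whitt [13]. They treat the FTSP as a process indexed by the fluid state and classify it by its drifts. They also choose Lyapunov functions from whose derivatives the unknown averaged probability cancels. We use the same cancellation, first for the distance between two copies of a network and then for the free capacity of one link. In the X model, an inequality between the two drifts leaves the FTSP at most one direction of escape. In our counterexample it has two.

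Several other ideas are borrowed. Random choice among escape directions of a random walk in an orthant goes back to Malyshev [10]; see also [3]. The exponential drift estimates follow Hajek [5]. Our coupling resembles path coupling [2] and the nonexpansiveness of matching queues [11], and obtaining variance bounds from a coupling is as in [12]. All the estimates we need are proved below.

**The paper proceeds as follows.** In §2 and §3 we review the model and the conjecture. In §4 we define two special networks, and in §5 we state the main results. In §6 we analyze the FTSP. We prove the FWLLN in §7 and its failure in §8. The proof for the network started empty is postponed to §9. In §10 we list remaining problems.

## 2. Preliminaries

There are $J$ links and finitely many routes. Each route $r$ is identified with a nonempty set of links, of size $|r|$ and with incidence vector $A_r$. Let $A$ be the matrix with columns $A_r$.

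In network $n$, link $j$ has $C^n_j$ circuits. Calls arrive on route $r$ in a Poisson process of rate $\lambda^n_r$ and have exponential holding times of rate $\mu_r$. All arrival processes and holding times are independent. Let $X^n_r(t)$ be the number of route-$r$ calls in progress, and let
$$M^n(t)\equiv C^n-AX^n(t)$$
be the vector of free circuits. A route-$r$ arrival is accepted if and only if $M^n\ge A_r$.

We write $\|\cdot\|$ for the $L_1$ norm, $\mu x$ for the vector $(\mu_rx_r)$, and $1_B$ for the indicator of $B$. Initial states are deterministic.

## 3. The Large-Network Fluid Limit

### 3.1. Scaling and the FTSP

We assume that $\lambda^n/n\to\lambda$ and $C^n/n\to C$, where $\lambda$, $\mu$ and $C$ have positive components. Let $\bar X^n\equiv X^n/n$. The fluid state space is $\mathbb S\equiv\{x\ge0:Ax\le C\}$. Link $j$ is *full* at $x$ if $(Ax)_j=C_j$.

Over a time interval of order $1/n$, the process $\bar X^n$ hardly moves, while $M^n$ moves by order one. The FTSP describes this motion with the departure rates frozen. For arrival rates $\lambda$ and departure rates $d$, its generator is
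$$Gf(m)\equiv\sum_r\lambda_r1_{\{m\ge A_r\}}\,[f(m-A_r)-f(m)]+\sum_rd_r\,[f(m+A_r)-f(m)].\tag{3.1}$$
The FTSP *at $x$* has $d=\mu x$. Coordinates may equal $\infty$, in which case they stay there. The FTSP *on $I$* has finite coordinates exactly on the set of links $I$.

When discussing network $n$, we let $G$ denote (3.1) with arrival rates $\lambda^n/n$ and departure rates $d=\mu\bar X^n$. The drift of $f(M^n)$ is then exactly $nGf(M^n)$. We let $\Lambda\ge1$ be a bound on the sum of all rates in $G$, uniform in $n$ and in the state.

We say that $f$ has *increments at most $b$* if $|f(m+A_r)-f(m)|\le b$ for all $m$ and $r$. For such an $f$, changing the rates changes $Gf$ by at most $b$ times the $L_1$ change in the rates.

### 3.2. The AP and the Conjecture

Hunt and Kurtz [7] proved the following. If $\bar X^n(0)\to x(0)$, then $\{\bar X^n\}$ is relatively compact, and every limit is continuous and satisfies
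$$x_r(t)=x_r(0)+\int_0^t\big[\lambda_r\pi_s(m\ge A_r)-\mu_rx_r(s)\big]\,ds.\tag{3.2}$$
Here $\pi_s$ is a stationary distribution of the FTSP at $x(s)$, under which $m_j=\infty$ for every link that is not full.

For a stationary distribution $\pi$ of the FTSP at $x$, the drift of the free capacity of link $j$ is
$$\delta_j(\pi)\equiv\sum_{r\ni j}\big[\mu_rx_r-\lambda_r\pi(m\ge A_r)\big].$$
We call $\pi$ *admissible at $x$* if

1. $\pi(m_j=\infty)=1$ for each link $j$ that is not full;
2. for each full link $j$, $\delta_j(\pi)\ge0$, with strict inequality only if $\pi(m_j=\infty)=1$.

We consider the conjecture in both of its natural forms. The first asserts that admissibility determines the acceptance rates at each state. The second asserts that $\bar X^n$ has a deterministic limit determined by $x(0)$.

**Remark 3.1 (why the conjecture is plausible).** Suppose that two admissible distributions have product-form acceptance probabilities $e^{-y\cdot A_r}$ and $e^{-y'\cdot A_r}$, where $y,y'\ge0$ vanish on the coordinates that are almost surely infinite. Let $\delta$ and $\delta'$ be their drifts. Admissibility gives
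$$0\ge(y-y')\cdot(\delta-\delta')=\sum_r\lambda_r\,\big((y-y')\cdot A_r\big)\big(e^{-y'\cdot A_r}-e^{-y\cdot A_r}\big).$$
Each term on the right is nonnegative, so the acceptance rates agree. A counterexample must therefore exploit dependence among the links.

## 4. Two Networks

### 4.1. A Network with Four Links

The network $\mathcal N_4$ has capacities $C=(5,3,3,4)$, holding rates $\mu_r=1$, and nine routes. The last row of the table defines a state $x^\circ$ at which all four links are full.

| route | $r_1$ | $r_2$ | $r_3$ | $r_4$ | $e$ | $f_1$ | $f_2$ | $f_3$ | $f_4$ |
|---|---|---|---|---|---|---|---|---|---|
| links | 1,2,4 | 2,3 | 1,3 | 1,4 | 1,2,3 | 1 | 2 | 3 | 4 |
| $\lambda_r$ | $10^7$ | $10^5$ | $10^3$ | $10^2$ | $10^{-3}$ | $10^{-3}$ | $10^{-3}$ | $10^{-3}$ | $10^{-3}$ |
| $x^\circ_r$ | 0 | 0 | 0 | 0 | 3 | 2 | 0 | 0 | 4 |

The following explanation is heuristic and is not used in the proofs. Widely separated arrival rates act like priorities: released circuits usually go to the fastest route that can use them.

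Suppose first that links 3 and 4 have spare capacity. The circuits that an $e$-call releases on links 1 and 2 go to $r_1$, and the circuit released by an $f_1$-call goes to $r_3$. Link 4 is then refilled at rate about 3 while it empties at rate 4. Link 3 is refilled at rate about 2 while it empties at rate 3. Both links gain spare capacity.

Suppose instead that link 1 has spare capacity. Circuits released on link 4 go to $r_4$. Link 4 is then rarely free when an $e$-call ends, so $r_1$ is blocked, and $r_2$ takes the circuits on links 2 and 3. Link 1 is refilled at rate about 4 while it empties at rate 5. Thus each of the two regimes sustains itself.

### 4.2. A Network with Six Links

We call links 1–4 and the nine routes above the *core*. The network $\mathcal N_6$ adds two *gates*, links 5 and 6, and depends on a large constant $N$. Its nominal parameters are as follows.

- The capacities are $(5,3,3,4,N^3,2N^3)$, and all holding rates are 1.
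- Routes $r_1,\dots,r_4$ and their arrival rates are unchanged.
- Routes $e,f_1,\dots,f_4$ also pass through both gates. Route $e$ has arrival rate $N^5$, and each $f_j$ has arrival rate $N^4$.
- There are two new routes, $\{5\}$ and $\{6\}$, each with arrival rate $N^6$.

Starting from empty, routes $e$ and $f_j$ quickly bring the core near $x^\circ$. When gate 6 fills, these routes are abruptly shut out, and the core behaves like $\mathcal N_4$. In both networks, $A$ has full row rank.

## 5. The Main Results

Our positive result uses the following condition.

**Assumption S (short routes).** For every link $j$, $\ \sum_{r\ni j}\lambda_r(|r|-2)<0$.

This holds for all parameter values if every route has at most two links and every link has a single-link route. It also allows longer routes with limited traffic.

**Theorem 5.1 (FWLLN for short routes).** *Under Assumption S, the FTSP at $x$ on the set of full links has a well-defined vector $v(x)$ of long-run acceptance rates. For each $x(0)\in\mathbb S$, there is a unique Lipschitz function $x:[0,\infty)\to\mathbb S$ with this initial value whose right derivative satisfies*
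$$\dot x(t)=\Psi(x(t))\equiv v(x(t))-\mu x(t),\qquad t\ge0.\tag{5.1}$$
*If $\bar X^n(0)\to x(0)$, then $\bar X^n\to x$ in probability, uniformly on bounded intervals.*

For the negative results, let $t_*\equiv10^{-4}$. We say that a sequence of networks *branches* if there are $p>0$ and $L<\infty$ such that, for $t=t_*$ and all large $n$,
$$\begin{aligned}
P\big(M^n_4(t)\ge nt_*/30,\ M^n_1(t)\le L\big)&\ge p,\\
P\big(M^n_1(t)\ge nt_*/30,\ M^n_4(t)\le L\big)&\ge p.
\end{aligned}\tag{5.2}$$
In that case, every subsequential limit gives probability at least $p$ to each of two disjoint events. On one, link 1 is full at $t_*$ and link 4 is not; on the other, the reverse holds. Hence no subsequence has a deterministic limit, and (3.2) has more than one solution.

**Theorem 5.2 (failure with three-link routes).** *Consider $\mathcal N_4$.*

*(a) There are admissible distributions $\pi$ and $\pi'$ at $x^\circ$ with $\delta_1(\pi)=0<\delta_4(\pi)$ and $\delta_4(\pi')=0<\delta_1(\pi')$.*

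*(b) If $\bar X^n(0)\to x^\circ$ and $\sup_n\|M^n(0)\|<\infty$, then the sequence branches.*

Thus both forms of the conjecture are false. Since $\mathcal N_4$ has direct traffic on every link, Theorems 5.1 and 5.2 give the exact threshold in route length for the FWLLN in such networks.

**Theorem 5.3 (robust failure from the empty state).** *Let $N$ be sufficiently large. Suppose that every component of $(\lambda,\mu,C)$ differs from its nominal value in $\mathcal N_6$ by less than $N^{-4}$. If $X^n(0)=0$, then the sequence branches.*

## 6. The Fast-Time-Scale Process

### 6.1. Two Standard Estimates

**Lemma 6.1 (exponential drift).** *Let $f$ have increments at most $b$, where $b\ge1$. Let $0<\gamma\le1$ and $\theta\equiv\gamma/(2\Lambda b^2)$.*

*(a) We always have $Ge^{\theta f}\le\Lambda e^{\theta f}$. Wherever $Gf\le-\gamma$, we have $Ge^{\theta f}\le-(\theta\gamma/2)e^{\theta f}$.*

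*(b) If $Gf\le-\gamma$ whenever $f>1$, then*
$$Ee^{\theta f(M(t))}\le e^{\theta f(M(0))}+K_0\quad\text{for all }t\ge0,$$
*where $K_0$ depends only on $b$, $\gamma$ and $\Lambda$. Here $M$ is either $M^n$ or the FTSP.*

*Proof.* Since $\theta b\le1/2$, part (a) follows from $e^a-1\le a+a^2$ for $|a|\le1/2$. Under the hypothesis of (b), part (a) gives
$$Ge^{\theta f}\le-(\theta\gamma/2)e^{\theta f}+(\Lambda+1)e^\theta$$
at every state. Take expectations and apply Gronwall's inequality. ∎

Next let $\xi$ be a Markov chain with total jump rate $q(\cdot)$. Suppose that $|E_{a'}f(\xi_s)-E_af(\xi_s)|\le L(s)$ whenever a jump from $a$ to $a'$ is possible. Bounding the quadratic variation of the martingale $E[f(\xi_t)\mid\xi_s]$, $0\le s\le t$, gives
$$\operatorname{Var}f(\xi_t)\le\int_0^tL(t-s)^2\,Eq(\xi_s)\,ds.\tag{6.1}$$

### 6.2. A Coupling for Short Routes

Fix a set of links $I$. Consider two systems with free circuits $m,m'\in\mathbb Z_+^I$ that are offered the same arrivals. Each system accepts a route-$r$ call if it has a free circuit on every link of $r\cap I$. The systems also have counters $Y$ and $Y'$, whose $r$th components increase by one when such a call is accepted.

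**Lemma 6.2 (nonexpansiveness).** *Under Assumption S, there is a constant $K$ such that, for all arrival rates near $\lambda$, the arrivals contribute a nonpositive drift to both $\|m-m'\|$ and*
$$\Delta\equiv\|Y-Y'\|+K\|m-m'\|.$$

*Proof.* Choose $\eta>0$ so that the sums in Assumption S are at most $-\eta$ for all rates near $\lambda$. Let $B$ be the set of $j\in I$ for which exactly one of $m_j$ and $m'_j$ is zero. The systems can treat a call differently only if its route meets $B$.

Suppose that only one system accepts a route-$r$ call. On a link that blocks the call in the other system, $|m_j-m'_j|$ falls by one. On each remaining link of $r$, it rises by at most one. Hence $\|m-m'\|$ rises by at most $|r|-2$.

For $j\in B$, a single-link call at $j$ is always accepted by exactly one system. The drift of $\|m-m'\|$ is therefore at most
$$\sum_{j\in B}\sum_{r\ni j}\lambda_r(|r|-2)\le-\eta|B|.$$
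The drift of $\|Y-Y'\|$ is at most $\|\lambda\||B|$. It suffices to take $K\ge\|\lambda\|/\eta$ throughout the neighborhood. ∎

A departure common to both systems leaves $\Delta$ unchanged. We call any other change a *correction*. In particular, a call refused because of a link outside $I$ is regarded as accepted and then canceled by a correction. Each correction below changes $\Delta$ by at most $K'\equiv1+KJ$. If $Z(t)$ counts the corrections up to time $t$, then
$$E\Delta(t)\le E\Delta(0)+K'EZ(t).\tag{6.2}$$

### 6.3. Long-Run Acceptance Rates

The next result does not require positive recurrence, which would be difficult to check.

**Theorem 6.1 (averaging for short routes).** *Let Assumption S hold, and fix $I$ and $d\ge0$. There is a vector $v$ such that the acceptance counts of the FTSP on $I$ satisfy*
$$E\|Y(T)-vT\|=o(T)\quad\text{as }T\to\infty,$$
*for any initial states of size $o(T)$.*

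*Proof.* We first identify the links that stay saturated, using a process that is always positive recurrent.

*Step 1: a process with leakage.* Modify the FTSP by letting each free circuit disappear at rate $\epsilon>0$. Each coordinate is dominated by an infinite-server queue with arrival rate $\|d\|$ and service rate $\epsilon$. State 0 is reachable from every state. Hence there is a unique stationary distribution $\pi^\epsilon$, and moments converge to their stationary values.

Let $v^\epsilon$ be the stationary acceptance rates. Flow balance gives
$$b^\epsilon_j\equiv\epsilon E_{\pi^\epsilon}m_j=\sum_{r\ni j}(d_r-v^\epsilon_r)\ge0,\qquad j\in I.$$

Couple two copies so that common free circuits disappear together. By Lemma 6.2, their expected distance contracts by the factor $e^{-\epsilon t}$. Starting from 0, the expected jump rate is at most $\|\lambda\|+(1+J)\|d\|$. Applying (6.1) with $L(s)=Je^{-\epsilon s}$ and letting $t\to\infty$, we obtain
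$$\operatorname{Var}_{\pi^\epsilon}(\epsilon m_j)=O(\epsilon).$$

Choose a sequence $\epsilon\downarrow0$ along which $v^\epsilon\to v$ and $b^\epsilon\to b$. Let $S\equiv\{j\in I:b_j=0\}$. By Chebyshev's inequality, $\pi^\epsilon(m_j=0)\to0$ for $j\in I\setminus S$.

*Step 2: the FTSP on $S$.* Let $Y^S$ be the acceptance counts of the FTSP on $S$, started at 0. Compare this process with the $S$-coordinates of the stationary leaking process. Corrections occur at mean rate at most
$$\sum_{j\in S}b^\epsilon_j+\|\lambda\|\sum_{j\in I\setminus S}\pi^\epsilon(m_j=0),$$
which tends to 0. Apply (6.2) and the ergodic theorem, letting first $T\to\infty$ and then $\epsilon\downarrow0$. We get $Y^S(T)/T\to v$ in $L_1$. Since $Y^S$ is monotone, it follows that $\sup_{t\le T}\|Y^S(t)-vt\|/T\to0$ in probability.

*Step 3: the FTSP on $I$.* Fix $a>0$. Start this process at 0 on $S$ and at $\lceil aT\rceil$ on $I\setminus S$. Until a coordinate outside $S$ reaches zero, it accepts the same calls as the FTSP on $S$. Up to that time, coordinate $j\notin S$ equals $aT+b_jt+o(T)$ in probability, uniformly in $t\le T$. Since $b_j\ge0$, with probability tending to one no such coordinate reaches zero by time $T$.

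Thus $Y(T)/T\to v$ in probability. The convergence also holds in $L_1$, because acceptances are dominated by Poisson arrivals. By (6.2), replacing this initial state by one of size $o(T)$ changes $Y(T)/T$ by at most $KJa+o(1)$ in $L_1$. Let $a\downarrow0$. ∎

### 6.4. Two Directions of Escape

We now turn to the core. Let $G^\circ$ be the generator (3.1) on links 1–4 with $d=x^\circ$, with the stated arrival rates on $r_1,\dots,r_4$, and with no other arrivals. Write
$$u\equiv\min(m_1,m_2),\qquad y\equiv\min(m_2,m_3),\qquad z\equiv\min(m_2,m_3,m_4),$$
and define
$$\begin{aligned}
V_1&\equiv m_1-1.05\,m_4-(m_3-m_2)^+-z-0.1\,y,\\
V_3&\equiv m_3-|m_1-m_2|-0.1\,u,\\
V_4&\equiv m_4-m_2-0.1\,m_1.
\end{aligned}$$
Each $V_k$ has increments at most 5 and satisfies $-5\|m\|\le V_k\le m_k$.

**Lemma 6.3 (two self-sustaining regimes).** *Let $F=\{1\}$ or $F=\{3,4\}$. If $m_k>0$ for all $k\in F$, then $G^\circ V_k\ge1/2$ for all $k\in F$.*

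*Proof.* The table gives a lower bound on each increment, with a blocked arrival counting as 0. The $V_1$ column assumes $m_1>0$. The other two columns assume $m_3,m_4>0$.

| transition | rate | $V_1$ | $V_3$ | $V_4$ |
|---|---|---|---|---|
| arrival on $\{1,2,4\}$ | $10^7$ | $0$ | $0.1\cdot1_{u>0}$ | $0$ |
| arrival on $\{2,3\}$ | $10^5$ | $0.1\cdot1_{y>0}$ | $-2\cdot1_{u>0}$ | $0$ |
| arrival on $\{1,3\}$ | $10^3$ | $-1_{y>0}$ | $-2\cdot1_{u>0}$ | $0.1\cdot1_{m_1>0}$ |
| arrival on $\{1,4\}$ | $10^2$ | $0.05\cdot1_{m_4>0}$ | $-1_{u>0}$ | $-0.9\cdot1_{m_1>0}$ |
| departure from $\{1,2,3\}$ | $3$ | $0.9-1_{m_4>0}$ | $0.9$ | $-1.1$ |
| departure from $\{1\}$ | $2$ | $1$ | $-1$ | $-0.1$ |
| departure from $\{4\}$ | $4$ | $-1.05-1_{y>0}$ | $0$ | $1$ |

We explain the entries that are not immediate. For $V_1$:

- Accepting $\{1,2,4\}$ raises $(m_3-m_2)^+$ only if $m_3\ge m_2$. In that case it also lowers $z$ by one.
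- Accepting $\{1,3\}$ lowers $(m_3-m_2)^+$ by one if $m_3>m_2$. Otherwise, acceptance implies $y=m_3>0$.
- A departure from $\{1,2,3\}$ can raise $z$ only if $m_4>0$. A departure from $\{4\}$ can raise $z$ only if $y>0$.

For $V_3$, if $u=0$, then each accepted call lowers $|m_1-m_2|$ by one. This offsets any fall in $m_3$.

Multiplying by the rates and adding gives
$$\begin{aligned}
G^\circ V_1&\ge0.5+(10^4-10^3-4)1_{y>0}+(5-3)1_{m_4>0},\\
G^\circ V_3&\ge0.7+(10^6-2\cdot10^5-2\cdot10^3-10^2)1_{u>0},\\
G^\circ V_4&\ge0.5+(100-90)1_{m_1>0}.
\end{aligned}$$
All the coefficients of the indicators are positive. ∎

**Proof of Theorem 5.2 (a).** For each of the two sets $F$, consider the FTSP at $x^\circ$ with $m_k=\infty$ exactly for $k\in F$. We check that Lemma 6.1 (b) controls each finite coordinate.

If $F=\{3,4\}$, routes $r_3$ and $r_2$ give $m_1$ and $m_2$ drift below $-1$ whenever they are positive. If $F=\{1\}$, routes $r_3$ and $r_4$ do the same for $m_3$ and $m_4$. For the remaining coordinate in that case, use $f\equiv m_2+0.9\cdot1_{m_4=0}$. When $m_2>0$,
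$$Gf\le3-3.6\quad\text{if }m_4=0,\qquad Gf\le3-10^6+91\quad\text{if }m_4>0.$$

The time averages are therefore tight. Any limit is a stationary distribution $\pi_F$ whose finite coordinates have an exponential moment. Hence $\pi_F(Gf)=0$ for every Lipschitz function $f$ of those coordinates. In particular, $\delta_j(\pi_F)=0$ for $j\notin F$.

For $k\in F$, the difference $m_k-V_k$ is such a function. The arrivals omitted from $G^\circ$ have total rate $0.005$, so Lemma 6.3 gives
$$\delta_k(\pi_F)\ge\tfrac12-5(0.005)>0.$$
Both distributions are thus admissible, with the stated drifts. ∎

## 7. Existence and Uniqueness for Short Routes

This section proves Theorem 5.1. Let $v(x)$ be the vector in Theorem 6.1 when $d=\mu x$ and $I$ is the set of links full at $x$. The function $\Psi$ need not be continuous, so we obtain uniqueness from the coupling.

### 7.1. Every Limit Is Deterministic

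Define the norm $\rho(x)\equiv\|x\|+K\|Ax\|$. Couple two copies $X$ and $X'$ of network $n$ with common arrivals, and match their departures as far as possible. Lemma 6.2 applies with the numbers of calls as counters. Unmatched departures occur at rate $\sum_r\mu_r|X_r-X'_r|$, and each raises $\rho(X-X')$ by at most $KJ$. Hence, for large $n$ and $c\equiv KJ\max_r\mu_r$,
$$E\rho\big(X(t)-X'(t)\big)\le e^{ct}\rho\big(X(0)-X'(0)\big).\tag{7.1}$$

Now (6.1), with $L(s)=K'e^{cs}$ and $q\le\Lambda n$, gives $\operatorname{Var}X^n_r(t)=O(n)$ for each $t$. The bound on the jump rate also shows that $\{\bar X^n\}$ is tight, with Lipschitz limits. Every subsequential limit is therefore a deterministic Lipschitz function.

### 7.2. Every Limit Solves the ODE

**Lemma 7.1 (local averaging).** *There is a constant $K_1$ with the following property. If $\bar X^n(0)\to x$, then for all sufficiently small $h>0$, depending on $x$,*
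$$\limsup_nE\|\bar X^n(h)-x-h\Psi(x)\|\le K_1h^2.\tag{7.2}$$

*Proof.* Let $I$ be the set of links full at $x$. Compare network $n$ with the FTSP at $x$ on $I$, sped up by the factor $n$. Start the latter from the $I$-coordinates of $M^n(0)$, which are $o(n)$. Match arrivals and departures as far as possible. There are three sources of corrections.

- Unmatched arrivals have expected number $o(n)$.
- Links outside $I$ start with order $n$ free circuits. For small $h$, the probability that one is exhausted by time $h$ tends to zero. These links cause $o(n)$ corrections in expectation.
- Unmatched departures have expected number at most
$$n\max_r\mu_r\int_0^hE\|\bar X^n(s)-x\|\,ds=O(nh^2)+o(n).$$

By (6.2) and Theorem 6.1, the vector of accepted calls equals $nhv(x)$ up to an $L_1$ error of $O(nh^2)+o(n)$. The vector of departures equals $nh\mu x$ up to an error of the same order. Subtracting gives (7.2). ∎

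Let $x(\cdot)$ be a subsequential limit. Along the subsequence, $\bar X^n(t)\to x(t)$ in probability. The Markov property and (7.2) give
$$\|x(t+h)-x(t)-h\Psi(x(t))\|\le K_1h^2$$
for small $h$. Thus $x(\cdot)$ solves (5.1). Every point of $\mathbb S$ is a limit of scaled initial states, so a solution exists from every point.

### 7.3. The Solution Is Unique

Given $x,x'\in\mathbb S$, choose scaled initial states converging to these two points. Combining (7.1) and (7.2), we obtain
$$\rho\big(x+h\Psi(x)-x'-h\Psi(x')\big)\le e^{ch}\rho(x-x')+O(h^2).$$
For two solutions of (5.1), the upper right derivative of $\rho(x(t)-x'(t))$ is therefore at most $c\rho(x(t)-x'(t))$. Gronwall's inequality gives uniqueness. All subsequential limits coincide, which completes the proof of Theorem 5.1. ∎

## 8. Branching of the Fluid Path

We treat $\mathcal N_4$ and $\mathcal N_6$ together. From now on, $O(\cdot)$ has an absolute constant. We take $N$ large, and then $n$ large. Other constants may depend on $N$, but not on $n$.

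Measure the distance of the core from $x^\circ$ by
$$D\equiv\sum_{r\text{ in the core}}|\bar X^n_r-x^\circ_r|.$$
Let $\ell_j\equiv\sum_{r\ni j}d_r$ be the scaled rate at which link $j$ releases circuits. In both networks, $\ell_1+\dots+\ell_4\le16$. In $\mathcal N_6$,
$$\ell_5=N^3-M^n_5/n+O(1/N),\qquad\ell_6=2N^3-M^n_6/n+O(1/N).\tag{8.1}$$

### 8.1. Accounting for the Gates

In $\mathcal N_6$, put
$$w\equiv\min(m_5,m_6),\qquad s\equiv m_5+m_6,\qquad U\equiv w+2N^{-3}s.$$
Let $W_k\equiv V_k-(10/N)U$ in $\mathcal N_6$, and let $W_k\equiv V_k$ in $\mathcal N_4$. In both cases, $W_k$ has increments at most 6 and satisfies $-6\|m\|\le W_k\le m_k$.

**Lemma 8.1 (drift near $x^\circ$).** *Let $F=\{1\}$ or $F=\{3,4\}$. If $D\le1/20$ and $m_k>0$ for all $k\in F$, then $GW_k\ge1/5$ for all $k\in F$.*

*Proof.* In $\mathcal N_4$, Lemma 6.3 gives $GV_k\ge1/2-5(0.005+D)-o(1)\ge1/5$.

In $\mathcal N_6$, the routes $e$ and $f_j$ have total arrival rate at most $2N^5$, and their calls are accepted only if $w>0$. Hence
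$$GV_k\ge\tfrac12-5D-10N^5\,1_{w>0}-O(1/N).\tag{8.2}$$

A single-link departure from a gate raises $w$ only if the other gate has strictly more free circuits. This can hold for at most one gate, and only if $s>0$. Calls using both gates depart at rate at most 16. When $w>0$, a single-link arrival at a gate attaining the minimum lowers $w$. Using (8.1), we get
$$\begin{aligned}
Gw&\le16+2N^3\,1_{s>0}-N^6\,1_{w>0}+O(1/N),\\
Gs&\le3N^3-N^6\,1_{s>0}+O(1/N).
\end{aligned}$$
It follows that $GU\le23-N^6\,1_{w>0}$. The indicator in (8.2) therefore cancels, leaving $GW_k\ge1/4-O(1/N)\ge1/5$. ∎

### 8.2. Both Regimes Occur

**Theorem 8.1 (branching from saturation).** *For each $L_0$, there are $p>0$ and $L<\infty$ such that, for all large $n$, (5.2) holds for every $t\in[t_*/2,t_*]$ and every initial state with $\|M^n(0)\|\le L_0$ and $D(0)\le1/100$.*

*Proof.* All estimates below are uniform over these initial states.

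*Step 1: the core stays near $x^\circ$.* Core calls depart at rate at most $16n$. With probability tending to one, at most $17nt_*$ of them depart by time $t_*$. Each frees at most three core circuits, so at most $L_0+51nt_*$ core calls are then accepted. Thus, with probability tending to one,
$$\sup_{t\le t_*}D(t)\le\tfrac1{100}+68t_*+L_0/n<\tfrac1{20}.\tag{8.3}$$

*Step 2: entering a regime.* Fix one of the two sets $F$ and a large integer $i$. We prescribe the first jumps of the chain.

- If $F=\{1\}$, they are $i$ departures from $f_1$.
- If $F=\{3,4\}$, they are $i$ departures from $e$, followed by $2i$ departures from $f_4$.

Each prescribed jump has rate at least $n$, and the total rate is at most $\Lambda n$. With probability at least $(2\Lambda)^{-3i}$, the prescribed jumps therefore occur first and finish at a time $t_0\le3i/n$.

These jumps raise each $V_k$, $k\in F$, by at least $0.9i$. In $\mathcal N_6$, they raise $U$ by at most $6i$. Hence, for $N\ge150$,
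$$W_k(M^n(t_0))\ge i/2-6L_0,\qquad k\in F.$$

*Step 3: remaining in the regime.* Let $\zeta$ be the first time $t\ge t_0$ at which either $D>1/20$ or
$$W_k(M^n(t))\le n(t-t_0)/10\quad\text{for some }k\in F.\tag{8.4}$$
Before $\zeta$, we have $M^n_k\ge W_k>0$ for all $k\in F$. Apply Lemma 8.1, and then Lemma 6.1 (a) with $f=-W_k$ and $\gamma=1/5$. We find that
$$\exp\big\{-\theta\big[W_k(M^n(t))-n(t-t_0)/10\big]\big\},$$
stopped at $\zeta$, is a nonnegative supermartingale for each $k\in F$. By the maximal inequality, the conditional probability that $\zeta$ is finite and (8.4) holds at $\zeta$ is at most $2e^{-\theta(i/2-6L_0)}$. Choose $i$ to make this at most $1/2$.

Combining this with (8.3), we obtain $p>0$ such that, for all large $n$,
$$P\big(M^n_k(t)\ge nt_*/30\text{ for all }k\in F\text{ and }t\in[t_*/2,t_*]\big)\ge2p.$$

*Step 4: the competing link stays saturated.* Let $f\equiv\min(m_1,m_4)$. When $f>0$, route $r_4$ lowers $f$ at rate at least 99, while departures raise it at rate at most 16. By Lemma 6.1 (b), there is an $L$ with $P(f(M^n(t))>L)\le p$ for all $t$. Applying this together with Step 3, for each of the two sets $F$, gives (5.2). ∎

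Theorem 5.2 (b) follows immediately.

## 9. Proof of Theorem 5.3

We show that $\mathcal N_6$, started empty, reaches a state covered by Theorem 8.1. It is not enough for the links to be full in fluid scale. We need only a bounded number of free circuits at the moment when gate 6 fills.

Let $\Phi\equiv m_1+\dots+m_4$. Define four hitting times:

- $\tau$ is the first time that $m_6=0$;
- $\tau_0\le\tau$ is the first time that $w=0$;
- $\sigma$ is the first time that $\Phi=0$;
- $\sigma_0\le\sigma$ is the first time that $\min(m_1,m_2,m_3)=0$.

### 9.1. Filling the Core

Let $D_0\equiv|\bar X^n_e-3|+\sum_{i=1}^4\bar X^n_{r_i}$. Solving the four core capacity equations for the $\bar X^n_{f_j}$ gives
$$D\le4D_0+\Phi/n+4N^{-4}.\tag{9.1}$$

**Lemma 9.1 (the state in fluid scale).** *With probability $1-O(1/N)$, we have $\sigma<\tau_0$, $\tau\le t_*/2$ and $D_0(\tau)\le1/500$.*

*Proof.* The following drift bounds hold before the indicated times:
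$$\begin{aligned}
Gm_6&\le2N^3+2-N^6&&\text{before }\tau,\\
G\Phi&\le17-N^4&&\text{before }\sigma\wedge\tau_0,\\
Gm_2&\le5-N^5&&\text{before }\sigma_0\wedge\tau_0.
\end{aligned}$$
They come from the routes $\{6\}$, $f_j$ and $e$, respectively. Optional stopping yields
$$E\tau\le3N^{-3},\qquad E(\sigma\wedge\tau_0)\le17N^{-4},\qquad E(\sigma_0\wedge\tau_0)\le5N^{-5}.\tag{9.2}$$
In particular, $P(\tau>t_*/2)=O(N^{-3})$.

The total arrival rate is at most $3N^6n$, so the expected number of arrivals by time $\sigma\wedge\tau_0$ is at most $51N^2n$. Filling a gate requires at least $N^3n/2$ arrivals. Hence $P(\tau_0\le\sigma)=O(1/N)$.

Let $Q$ count the arrivals on core routes other than $e$ by time $\sigma_0\wedge\tau_0$. These have total rate at most $5N^4n$, so $EQ\le25n/N$. On $\{\sigma<\tau_0\}$, one of links 1–3 has no free circuits at time $\sigma_0$. Therefore
$$X^n_e(\sigma_0)\ge(3-N^{-4})n-Q.$$
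We also always have $X^n_e\le(3+N^{-4})n$.

By (9.2), the expected number of core departures by time $\tau$ is $O(nN^{-3})$. So is the expected number of arrivals on $r_1,\dots,r_4$ by that time. Consequently $E[D_0(\tau);\,\sigma<\tau_0]=O(1/N)$, and Markov's inequality completes the proof. ∎

### 9.2. The Free Circuits When the Last Gate Fills

**Lemma 9.2 (tightness at $\tau$).** *Let $g$ have bounded increments, and let $\eta>0$. Suppose that $G(g-\eta m_6)\le-1$ whenever $m_6>0$ and $g>0$. Let $\nu$ be a stopping time, and let*
$$B\equiv\{\nu\le\tau,\ g(M^n(\nu))\le\eta M^n_6(\nu)\}.$$
*Then there are $\theta>0$ and $K_2<\infty$, independent of $n$, such that*
$$E\big[e^{\theta g(M^n(\tau))};B\big]\le1+K_2.$$

*Proof.* Take $\theta$ from Lemma 6.1 for $f=g-\eta m_6$ and $\gamma=1$. Put
$$H_1\equiv e^{\theta(g-\eta m_6)},\qquad H_2\equiv e^{-\theta\eta m_6}.$$
Suppose that $m_6>0$. If $g>0$, then $GH_1\le0$. If $g\le0$, then $GH_1\le\Lambda H_1\le\Lambda H_2$. By convexity and the bound $Gm_6\le-1$,
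$$GH_2\ge-\theta\eta H_2\,Gm_6\ge\theta\eta H_2.$$

Thus $H_1-K_2H_2$, with $K_2\equiv\Lambda/(\theta\eta)$, is a supermartingale up to time $\tau$. On $B$, its value at $\nu$ is at most 1. Its value at $\tau$ is $e^{\theta g(M^n(\tau))}-K_2$. The state space is finite and $E\tau<\infty$, so optional stopping gives the result. ∎

We apply this lemma twice.

First take $g=m_5$, $\eta=2/3$ and $\nu=0$. The event $B$ is certain because $C^n_5\le\frac23C^n_6$. When $m_5,m_6>0$,
$$G\big(m_5-\tfrac23m_6\big)\le-N^6/3+O(N^5)\le-1.$$
Hence $M^n_5(\tau)$ is tight.

Next take $g=\Phi-30N^{-3}1_{m_5>0}$, $\eta=N^{-6}$ and $\nu=\sigma$. Then $g>0$ exactly when $\Phi>0$, and $B$ contains $\{\sigma<\tau_0\}$. The term $-\eta m_6$ contributes at most 2 to the drift. Suppose that $\Phi>0$ and $m_6>0$. There are two cases.

- If $m_5=0$, the indicator increases at rate $\ell_5\ge N^3-1$. The total drift is at most $16+2-29$.
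- If $m_5>0$, some route $f_j$ can be accepted, and the indicator decreases at rate at most $2N^6$. The total drift is at most $(17-N^4)+2+60N^3$.

Both bounds are below $-1$ for large $N$. Hence $\Phi(M^n(\tau))$ is tight on $\{\sigma<\tau_0\}$.

### 9.3. Completing the Proof

Fix $N$ so large that the event in Lemma 9.1 has probability at least $3/4$ and all the preceding inequalities hold. By §9.2, we can choose $L_0$ such that
$$P\big(\sigma<\tau_0,\ \|M^n(\tau)\|>L_0\big)\le1/4$$
for all large $n$. In view of (9.1), with probability at least $1/2$ we then have
$$\tau\le t_*/2,\qquad\|M^n(\tau)\|\le L_0,\qquad D(\tau)\le1/100.$$
Apply the strong Markov property at $\tau$, and use Theorem 8.1 with $t=t_*-\tau$. This gives (5.2) at time $t_*$, with $p/2$ in place of $p$. ∎

## 10. Conclusions and Further Research

An uncontrolled loss network has a product-form steady state, yet its transient behavior need not satisfy a law of large numbers. With direct traffic on every link, the FWLLN always holds for routes of at most two links, and can fail for routes of three. The failure is consistent with [15]: the different fluid paths separate and later approach the same fixed point.

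Several questions remain. We have not settled networks with exactly three links when Assumption S fails. Under Assumption S we identified the limit, but we did not show that every admissible distribution has the acceptance rates $v(x)$. In the counterexamples we proved that both regimes have positive probability, without determining the full law of the limit. Finally, our arrival rates were chosen to make the verification elementary, and it would be useful to know how small their ratios can be.
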